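# A short proof that limit roots form the residual set of the Boyd–Maxwell ball cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Labbé proved that the limit roots of a Lorentzian Coxeter system form the residual set of its Boyd–Maxwell ball cluster. We give a short proof that uses only the sign rule for roots and the discreteness of the geometric representation. It treats all levels at once and does not assume irreducibility. It also shows that every point of the residual set is approximated by infinitely many roots, each to within the reciprocal of its height. The equality of limit roots and limit weights follows as a consequence.

## 1. Introduction

We give a direct argument for the correspondence between infinite root systems in Lorentz space and the ball packings of Boyd and Maxwell.

Limit roots, introduced by Hohlweg, Labbé and Ripoll [HLR14], record the directions in which the roots of an infinite Coxeter group escape to infinity. If the group acts on a Lorentz space, they lie on a sphere, the projective light cone. Each space-like weight cuts out a ball on this sphere, and these balls form the *Boyd–Maxwell ball cluster*. Building on work of Boyd [Boy74], Maxwell [Max82] showed that the cluster is a packing exactly for the systems of "level 2". Chen and Labbé connected the two subjects by the following theorem, whose terms are defined in Section 2.

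**Theorem 1.1** ([CL15, Theorem 1.1]). *For every Lorentzian Coxeter system, the limit roots are precisely the points of the residual set of the Boyd–Maxwell ball cluster.*

The proof in [CL15] first shows that roots and weights have the same limit directions. It then invokes the minimality of the action on limit roots [DHR16, Theorem 3.1] and Maxwell's packing and maximality theorems ([Max82, Theorems 3.2 and 3.3], [Max89, Theorem 6.1]). Levels $1$, $2$ and $\ge 3$ are handled separately.

An equivalent description of the limit roots was obtained in two other ways. Higashitani, Mineyama and Nakashima [HMN19, Theorem 1.2] study a length metric on the sphere and the fixed points of the action, and settle rank 3 before the general case. Dyer, Hohlweg and Ripoll [DHR16, Theorem 4.10] use the imaginary cone. The shortest earlier route that we know is of this second kind. Dyer [Dye19, Theorems 5.1 and 5.4] identifies the closed imaginary cone both with the dual of the Tits cone and with the cone over the limit roots, and one concludes by the strict convexity of the sphere. The work then lies in those two theorems.

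Our proof uses none of these results. Its one substantial step is Lemma 3.1: a point $x$ of the residual set pairs non-negatively with infinitely many positive roots. This is seen by expanding the equation $\mathcal B(x,x)=0$ in a basis of roots and looking at signs. A distance formula then shows that these roots converge to $x$.

The lemma has two precursors. The same expansion in the basis of simple roots is used in [HMN19, Section 2.2] to find one such root. Reflecting a vector repeatedly in simple roots that pair positively with it is a classical reduction [Kac90, Chapter 5], recently studied on the dual of the Tits cone by Fu, Gu, Lyu, Reeves, Xu and Zhao [F+26]. That process can stop, even for a light-like vector. We also allow the pairing to be zero, while requiring the inversion set to grow. The process then never stops, and no case distinction is needed.

Section 2 sets up roots, weights and balls. Section 3 proves Theorem 1.1. Section 4, which is not needed for the theorem, recovers the equality of limit roots and limit weights, as well as minimality and maximality.

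## 2. Roots, weights and ball clusters

### 2.1. Geometric representation

Let $(W,S)$ be a Coxeter system of finite rank $n$, and let $m_{st}$ be the order of $st$. Let $V$ be a real vector space with basis $\Delta=\{\alpha_s\}_{s\in S}$. Fix a symmetric bilinear form $\mathcal B$ with $\mathcal B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$ if $m_{st}<\infty$, and $\mathcal B(\alpha_s,\alpha_t)\le-1$ otherwise. For $\mathcal B(\gamma,\gamma)=1$, put
$$\sigma_\gamma(v)=v-2\mathcal B(v,\gamma)\gamma .$$
The group $W$ acts on $V$ by $s\mapsto\sigma_{\alpha_s}$, preserving $\mathcal B$. The *roots* are the vectors of $\Phi=W(\Delta)$. We write $\Phi^+=\Phi\cap\operatorname{cone}(\Delta)$ and $\Phi^-=-\Phi^+$, and denote the length function by $\ell$.

We take two textbook facts for granted; see [Vin71] and [Kra09, Section 1], or [Hum90, Sections 5.4 and 6.2] for the classical form.

* **Sign rule.** The root $w(\alpha_s)$ lies in $\Phi^+$ if $\ell(ws)>\ell(w)$, and in $\Phi^-$ otherwise.
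* **Discreteness.** The action embeds $W$ as a discrete subgroup of $\mathrm{GL}(V)$.

The *inversion set* of $w$ is $\operatorname{inv}(w)=\Phi^+\cap w(\Phi^-)$. Since $s$ changes only the $\alpha_s$-coordinate of a vector, it permutes $\Phi^-\setminus\{-\alpha_s\}$. So $ws(\Phi^-)$ arises from $w(\Phi^-)$ by replacing $-w(\alpha_s)$ with $w(\alpha_s)$. Hence inversion sets are finite, and
$$\operatorname{inv}(ws)=\operatorname{inv}(w)\sqcup\{w(\alpha_s)\}\qquad\text{if } w(\alpha_s)\in\Phi^+. \tag{1}$$

From now on the system is *Lorentzian*, meaning that $\mathcal B$ has signature $(n-1,1)$. A non-zero vector $v$ is *space-like*, *light-like* or *time-like* according as $\mathcal B(v,v)$ is positive, zero or negative.

The *fundamental weights* form the basis $\Delta^*=\{\omega_s\}_{s\in S}$ with $\mathcal B(\alpha_s,\omega_t)=\delta_{st}$, and the *weights* are the vectors of $\Omega=W(\Delta^*)$. Since $ws(\omega_t)=w(\omega_t)-2\delta_{st}\,w(\alpha_s)$, induction on $\ell(w)$ and (1) give the familiar formula
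$$w(\omega_t)=\omega_t-2\sum_{\gamma\in I}\gamma\qquad\text{for some } I\subseteq\operatorname{inv}(w). \tag{2}$$

### 2.2. Limit roots

Write $\widehat v$ for the point of the projective space $\mathbb PV$ spanned by $v\neq0$. A *limit root* is the limit of a convergent sequence $(\widehat\gamma_k)$, where $(\gamma_k)$ is an injective sequence of roots. After changing signs and passing to a subsequence, we may take these roots to be positive. The set of limit roots is denoted by $E(\Phi)$.

We use the affine chart of [HMN19, Section 2.1]. Let $o=\sum o_s\alpha_s$ minimize $\mathcal B(o,o)$ subject to $\sum o_s^2=1$. Then $o$ is an eigenvector of the matrix of $\mathcal B$ for its negative eigenvalue $\lambda$. The off-diagonal entries of this matrix are non-positive, so replacing each $o_s$ by $|o_s|$ gives another minimizer. We may therefore assume that all $o_s\ge0$.

Rescale so that $\mathcal B(o,o)=-1$, and call $h(v)=-\mathcal B(o,v)$ the *height* of $v$. Then $h(\alpha_s)=-\lambda o_s\ge0$ and $h(\omega_s)=-o_s\le0$. With (2), this gives
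$$h\ge0\ \text{ on }\Phi^+,\qquad h\le0\ \text{ on }\Omega. \tag{3}$$

The form $\mathcal B$ is positive definite on $\ker h=o^\perp$. Thus the hyperplane $\{h=1\}$ is a Euclidean space with $|x-y|^2=\mathcal B(x-y,x-y)$. When $h(v)\ne0$, we identify $\widehat v$ with $v/h(v)$. Then
$$|\widehat v-o|^2=1+\frac{\mathcal B(v,v)}{h(v)^2}. \tag{4}$$
So the light-like directions form the unit sphere $\widehat Q$ centered at $o$. For $x\in\widehat Q$, we have
$$|\widehat v-x|^2=\frac{\mathcal B(v,v)}{h(v)^2}-\frac{2\mathcal B(x,v)}{h(v)}. \tag{5}$$

The next fact is well known (compare [HLR14, Theorem 2.7]).

**Lemma 2.1.** *For every $c$, only finitely many positive roots have height at most $c$.*

*Proof.* These roots form a bounded set, because the positive definite form $\mathcal B(v,v)+2h(v)^2$ is at most $1+2c^2$ on them. If there were infinitely many, an injective sequence $(\gamma_k)$ of them would converge in $V$. The non-trivial elements $\sigma_{\gamma_k}\sigma_{\gamma_{k+1}}$ of $W$ would then tend to the identity, contradicting discreteness. ∎

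### 2.3. Boyd–Maxwell ball clusters

The hyperplane orthogonal to a space-like vector $\omega$ contains time-like vectors, so it passes through the inside of the sphere $\widehat Q$. It cuts off the spherical cap
$$\operatorname{Ball}(\omega)=\{x\in\widehat Q\mid \mathcal B(x,\omega)\le0\},$$
whose interior in $\widehat Q$ is given by the strict inequality. The *Boyd–Maxwell ball cluster* consists of the balls of all space-like weights. Its *residual set* $R$ is what remains of $\widehat Q$ after removing their interiors.

**Remark 2.2.** The balls depend on the chart only through the half of the light cone that it selects. In [CL15], the height is a positively weighted sum of coordinates that vanishes on no light-like vector. Such a function is positive at $o$, and therefore on $\widehat Q$. (For $n\geq3$ the sphere is connected, and for $n=2$ it lies in $\operatorname{cone}(\Delta)$.) So our balls are those of [CL15].

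**Lemma 2.3.** *A point $x\in\widehat Q$ lies in $R$ if and only if $W(x)\subseteq\operatorname{cone}(\Delta)$.*

*Proof.* The first condition says that $\mathcal B(x,\omega)\ge0$ for all space-like weights. The second says the same for all weights, since $\mathcal B(x,w(\omega_s))$ is the $\alpha_s$-coordinate of $w^{-1}(x)$. A weight $\omega$ that is not space-like lies outside $\ker h$, so $h(\omega)<0$ by (3). The left side of (5) is non-negative, so $\mathcal B(x,\omega)\ge0$ holds automatically for such a weight. ∎

## 3. Relation between limit roots and the residual set

### 3.1. Growing an inversion set

**Lemma 3.1.** *Let $x$ be a light-like vector with $W(x)\subseteq\operatorname{cone}(\Delta)$. Then the set*
$$P(x)=\{\gamma\in\Phi^+\mid\mathcal B(x,\gamma)\ge0\}$$
*contains inversion sets of every size. In particular, it is infinite.*

*Proof.* The identity has empty inversion set. Given $w$ with $\operatorname{inv}(w)\subseteq P(x)$, it suffices by (1) to show that one of the roots $\beta_s=w(\alpha_s)$ lies in $P(x)$. Suppose that none does.

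* If $\beta_s$ is positive, then $\mathcal B(x,\beta_s)<0$.
* If $\beta_s$ is negative, then $-\beta_s\in\operatorname{inv}(w)\subseteq P(x)$, so $\mathcal B(x,\beta_s)\le0$.

Since $w^{-1}(x)\in\operatorname{cone}(\Delta)$, we can write $x=\sum_s c_s\beta_s$ with all $c_s\ge0$. Since $x$ is a non-zero vector of $\operatorname{cone}(\Delta)$, some positive $\beta_s$ has $c_s>0$. Therefore
$$0=\mathcal B(x,x)=\sum_s c_s\,\mathcal B(x,\beta_s)<0,$$
a contradiction. ∎

### 3.2. Proof of Theorem 1.1

Let $x\in R$. By Lemmas 2.3 and 3.1, there is an injective sequence $(\gamma_k)$ in $P(x)$. Its heights tend to $+\infty$ by Lemma 2.1. For large $k$, formula (5) gives
$$|\widehat\gamma_k-x|\le\frac1{h(\gamma_k)}. \tag{6}$$
So $x$ is a limit root.

Conversely, let $x=\lim\widehat\gamma_k$ for an injective sequence of positive roots. Again $h(\gamma_k)\to+\infty$, so $|\widehat\gamma_k-o|\to1$ by (4), and $x\in\widehat Q$. Fix $w\in W$. As $\operatorname{inv}(w)$ is finite, the root $w^{-1}(\gamma_k)$ is positive for large $k$. Hence
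$$w^{-1}(x)=\lim_{k\to\infty}\frac{w^{-1}(\gamma_k)}{h(\gamma_k)}\in\operatorname{cone}(\Delta).$$
By Lemma 2.3, $x\in R$. ∎

## 4. Limit weights, minimality and maximality

The ingredients of the proof in [CL15] named in the title of this section can now be obtained as consequences. Define the set $E(\Omega)$ of *limit weights* like $E(\Phi)$, with weights in place of roots.

**Corollary 4.1** ([CL15, Section 3.1]). *For every Lorentzian Coxeter system, $E(\Omega)=E(\Phi)$.*

*Proof.* If the weight in (2) has height at least $-c$, then by (3) every root in $I$ has height at most $c/2$. By Lemma 2.1 there are only finitely many such weights. So $h(\eta_k)\to-\infty$ for every injective sequence $(\eta_k)$ of weights, while $\mathcal B(\eta_k,\eta_k)$ takes at most $n$ values.

Suppose that $\widehat\eta_k\to x$. Then $x\in\widehat Q$ by (4). For each $w\in W$, formula (2) gives $w(\eta_k)\in\Delta^*-\operatorname{cone}(\Delta)$. Dividing by $h(\eta_k)$ and passing to the limit, we get $w(x)\in\operatorname{cone}(\Delta)$. Thus $x\in R=E(\Phi)$.

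Conversely, let $x\in E(\Phi)=R$. By Lemma 3.1, infinitely many $w$ satisfy $\operatorname{inv}(w)\subseteq P(x)$. As $\Delta^*$ is a basis, for some $t$ these elements produce infinitely many distinct weights $\eta_k=w_k(\omega_t)$. By Lemma 2.3 and (2),
$$0\le\mathcal B(x,\eta_k)\le\mathcal B(x,\omega_t).$$
Now (5) shows that $\widehat\eta_k\to x$. ∎

**Corollary 4.2.** *For every $y\in\widehat Q$, the closure of the projective orbit $W\cdot y$ contains $E(\Phi)$. Consequently, $W$ acts minimally on $E(\Phi)$. If the cluster is not empty, the interiors of its balls have dense union in $\widehat Q$.*

*Proof.* Let $x\in E(\Phi)$, and let $\gamma\in P(x)$ have positive height. The cap
$$D=\{z\in\widehat Q\mid\mathcal B(z,\gamma)\ge0\}$$
contains $x$, and has diameter at most $2/h(\gamma)$ by (5). If $y\notin D$, then $\sigma_\gamma(y)=y-2\mathcal B(y,\gamma)\gamma$ has positive height and pairs positively with $\gamma$, so its direction lies in $D$. In either case $D$ meets $W\cdot y$. Since $h(\gamma)$ can be arbitrarily large, the first claim follows.

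The set $E(\Phi)$ is $W$-invariant, and so is its complement in $\widehat Q$, which by Theorem 1.1 is the union of the interiors of the balls. Taking $y$ in the first set gives minimality, and taking $y$ in the second gives density. ∎

Minimality is the Lorentzian case of the statement used from [DHR16, Theorem 3.1]. Density says that no ball fits into the residual set, which for level 2 is Maxwell's maximality theorem.
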